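\documentclass{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\had}{\circ}
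\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fro}[1]{\|#1\|_F}
\newcommand{\infnorm}[1]{\|#1\|_\infty}
\newcommand{\maxnorm}[1]{\|#1\|_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{An elementary analysis of weighted matrix completion\\ from deterministic sampling patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foucart, Needell, Pathak, Plan and Wootters bounded the weighted error of a debiased low-rank projection under an arbitrary sampling pattern. Their proof draws on John's ellipsoid theorem and on matrix concentration. We prove the same theorem, with the same constants and failure probability, in about a page. The tools are the Cauchy--Schwarz inequality, Markov's inequality and the moments of a scalar Gaussian. We also obtain the companion bound for approximately low-rank matrices without Grothendieck's inequality, and we derive the lower-bound rates, with no logarithmic losses, from a single test between three hypotheses.
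\end{abstract}

\section{Introduction}

In \textit{matrix completion}, one sees a $d_1\times d_2$ matrix $\bM$ of low rank only on a set $\Omega$ of positions, possibly with noise, and must estimate the rest. Much of the theory takes $\Omega$ to be random. When $\Omega$ is a fixed and irregular pattern, parts of $\bM$ may be beyond recovery, so it is natural to weight the error \cite{HSS14,LS13,FNPW17}. Foucart, Needell, Pathak, Plan and Wootters \cite{FNPPW} showed that, for rank-one weights, it is enough to rescale the data and truncate its singular value decomposition. The error is then controlled by two computable parameters of the pattern. This paper is about the proof of that guarantee.

\subsection{Background and motivation}

The main theorem of \cite{FNPPW} (Theorem 16, in Section 5.1 of the 2019 arXiv version, whose numbering we use) has a bias term and a noise term. Each is handled there by quoting a substantial result. The bias term passes through the max-norm, which is compared with the rank by John's theorem \cite{LMSS07,Ras16}. The noise term uses Tropp's inequality for matrix Gaussian series \cite{Tro12}, which was derived from Lieb's concavity theorem. Both results are more general than the application requires.

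\begin{question}\label{q}
Can the guarantee for debiased projection be proved from first principles, with no loss in generality or in the constants?
\end{question}

\subsection{Our results}

We answer Question~\ref{q} affirmatively, with one observation for each term.
\begin{itemize}
\item \textbf{Noise.} Expand a moment of the noise matrix as a sum over walks and pairings of their steps. Once the pairing is fixed, every step is either free, with total weight at most one, or forced. Hence, after normalization, the even moments of the operator norm are at most $\min\{d_1,d_2\}$ times those of a standard Gaussian.
\item \textbf{Bias.} When the bias is tested against unit vectors, those vectors can be absorbed into $\bM$. This does not raise the rank, so Cauchy--Schwarz applies directly.
\end{itemize}
The complete proof of the main theorem is Section~\ref{sec:rank}, together with the two facts proved in Section~\ref{sec:facts}.

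\subsection{Organization}

Section~\ref{sec:prelim} fixes the set-up, Section~\ref{sec:results} summarizes the results, and Section~\ref{sec:related} discusses earlier work. The upper bounds are in Section~\ref{sec:upper}. Section~\ref{sec:lower} gives a general lower bound, which Sections~\ref{sec:small} and~\ref{sec:large} apply to the two case studies of \cite{FNPPW}. The main theorem does not depend on these last three sections.

\section{Set-up and Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\norm{\cdot}$, $\fro{\cdot}$ and $\infnorm{\cdot}$ for the operator norm, the Frobenius norm and the largest absolute entry, and $\ip{\bA}{\bB}=\sum_{ij}A_{ij}B_{ij}$. The max-norm $\maxnorm{\bA}$ is the least value of $\norm{\bU}_{2,\infty}\norm{\bV}_{2,\infty}$ over factorizations $\bA=\bU\bV^T$, where $\norm{\cdot}_{2,\infty}$ is the largest Euclidean norm of a row. The entrywise product is $\had$, and parenthesized exponents act entrywise. The indicator matrix of $\Omega$ is $\ind{\Omega}$, and $\bA_\Omega=\ind{\Omega}\had\bA$. With $\bD_\bx$ the diagonal matrix of a vector $\bx$, we have $\bA\had\bx\by^T=\bD_\bx\bA\bD_\by$. In particular, an entrywise product with a rank-one matrix never raises the rank. Throughout, $g\sim\mathcal N(0,1)$ and $n=d_1+d_2$.

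\subsection{Formal set-up}

Fix $\Omega\subseteq[d_1]\times[d_2]$ and a rank-one matrix $\bW\in\R^{d_1\times d_2}$ with positive entries. Put $\bH=\bW^{(1/2)}=\ba\bb^T$, with $\ba,\bb$ positive. The data are $\bM_\Omega+\bZ_\Omega$, where the $Z_{ij}$ are independent $\mathcal N(0,\sigma^2)$ variables, and the error of an estimate $\hat\bM$ is $\fro{\bH\had(\hat\bM-\bM)}$. The two parameters of \cite{FNPPW} are
\[
\lambda=\norm{\bH^{(-1)}\had\ind{\Omega}-\bH},\qquad
\mu^2=\max\Big\{\max_i\sum_{j:(i,j)\in\Omega}\frac1{W_{ij}},\ \max_j\sum_{i:(i,j)\in\Omega}\frac1{W_{ij}}\Big\}.
\]
The debiased data $\bY=\bH^{(-1)}\had(\bM_\Omega+\bZ_\Omega)$ satisfy
\begin{equation}\label{eq:split}
\bY-\bH\had\bM=\bM\had\bE+\bG,\qquad\text{where}\quad
\bE=\bH^{(-1)}\had\ind{\Omega}-\bH,\quad \bG=\bH^{(-1)}\had\bZ_\Omega .
\end{equation}
Here $\norm{\bE}=\lambda$. The entries of $\bG$ are independent centered Gaussians, and their variances sum to at most $\sigma^2\mu^2$ along each row and each column.

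\subsection{Useful facts}\label{sec:facts}

\paragraph{Cauchy--Schwarz.} For matrices of compatible sizes,
\begin{equation}\label{eq:cs}
|\ip{\bA}{\bU\bV^T}|=|\ip{\bA\bV}{\bU}|\le\norm{\bA}\,\fro{\bU}\fro{\bV}.
\end{equation}
If $\rank\bB\le r$, write $\bB=\bU\bV^T$ where $\bU$ has at most $r$ columns and they are orthonormal. Then $\fro{\bV}=\fro{\bB}$, so
\begin{equation}\label{eq:rank}
|\ip{\bA}{\bB}|\le\sqrt r\,\norm{\bA}\,\fro{\bB},\qquad\text{and in particular}\quad\fro{\bB}\le\sqrt r\,\norm{\bB}.
\end{equation}

\paragraph{Wick's formula.} The moment $\EE g^{2k}=(2k-1)!!$ is the number of pairings of $2k$ points. Hence, for independent $G_e\sim\mathcal N(0,p_e)$,
\begin{equation}\label{eq:wick}
\EE\,G_{e_1}\cdots G_{e_{2k}}=\sum_{\text{pairings $\pi$ of }[2k]}\ \prod_{\{s<t\}\in\pi}p_{e_s}\ind{e_t=e_s}.
\end{equation}
Indeed, both sides factor over the distinct indices $e$. On either side, an index occurring $m$ times contributes $p_e^{m/2}(m-1)!!$ if $m$ is even and $0$ if $m$ is odd.

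\section{Results}\label{sec:results}

The main result is the following; the formal statement is Theorem~\ref{thm:main}.

\begin{theorem}[Upper bound for rank-$r$ matrices, informal]
If $\bM$ has rank $r$, then with probability at least $1-1/n$ the debiased projection has error $O\big(r\lambda\infnorm{\bM}+\sigma\mu\sqrt{r\log n}\big)$.
\end{theorem}

Theorem~\ref{thm:max} is the analogue for matrices of bounded max-norm. It corrects a misplaced constraint in the printed statement of \cite[Theorem 17]{FNPPW}; see Remark~\ref{rem:max}.

Theorem~\ref{thm:lower} is a lower bound valid for every $\Omega$ and $\bW$. Corollaries~\ref{cor:small} and~\ref{cor:large} deduce from it all four lower-bound rates of \cite{FNPPW}. In one of the four, our probability over the random choice of $\Omega$ is weaker than the one stated there, as we explain in Section~\ref{sec:small}.

\section{Related Work}\label{sec:related}

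\subsection{Upper bounds}

The estimator and the theorem are from \cite{FNPPW}, which builds on \cite{FNPW17}; a tensor version appears in \cite{CHN20}. We keep the standard opening of their proof, which compares the minimizer with the truth and then uses \eqref{eq:split}. We replace the estimates of both terms.

Our bias estimate adapts an idea of Lee, Shraibman and \v{S}palek \cite{LSS08}. They characterized the max-norm by the trace norms of the matrices $\bM\had\bx\by^T$ and used this to compare it with the rank. Applying their Cauchy--Schwarz step directly to the bias makes both the max-norm and its characterization unnecessary.

For the noise, there are several alternatives to Lieb's theorem. Oliveira \cite{Oli10} uses the Golden--Thompson inequality. Buchholz \cite{Buc01} expands over pairings and bounds each one by operator inequalities. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW26} work with operators on Fock space. The shortest earlier proof we know is Tropp's \cite{Tro18}, presented in \cite[Section 3.1]{vH16}. It takes a symmetric dilation, integrates by parts, and applies a trace inequality to reorder noncommuting factors.

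All of these allow correlated entries, which we do not need. With independent entries, the bound on each pairing is just the statement that a substochastic walk has total mass at most one, and nothing has to be reordered. Summing variances along a walk is familiar from the moment method. The closest instance we know is due to Bandeira and van Handel \cite[Lemma 2.5]{BvH16}, who group walks by shape and obtain a sharper bound by comparison with a Wigner matrix. Grouping by pairings leaves nothing further to count. We claim no novelty for the inequality in Lemma~\ref{lem:noise}; our contribution is the short route to the theorem.

\subsection{Lower bounds}

The lower bounds in \cite{FNPPW} combine Fano's inequality with a random packing, which is analyzed by the Hanson--Wright and matrix Bernstein inequalities. We instead test one coordinate at a time, in the manner of Assouad \cite{Ass83}, on matrices with repeated columns as in \cite{KLT11}. McRae and Davenport \cite{MD19} used Assouad's lemma for matrix completion, and Xi, Yu and Chen \cite{XYC24} proved entrywise lower bounds under non-uniform random sampling. Dividing the test matrices by $\bH$ is what lets us treat all patterns and rank-one weights at once.

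\section{General Upper Bounds}\label{sec:upper}

\subsection{Bounds for rank-$r$ matrices}\label{sec:rank}

\begin{lemma}\label{lem:noise}
Let $\bG\in\R^{d_1\times d_2}$ have independent entries $G_e\sim\mathcal N(0,p_e)$, where the $p_e$ sum to at most $1$ along each row and each column. Then for all $\theta>0$,
\[
\PP\{\norm{\bG}>\theta\}\le2\min\{d_1,d_2\}\,e^{-\theta^2/2}.
\]
\end{lemma}

\begin{proof}
By transposing, assume $d_1\le d_2$. View the entries as the edges of the complete bipartite graph on rows and columns. For $k\ge1$,
\[
\norm{\bG}^{2k}\le\tr(\bG\bG^T)^k=\sum G_{e_1}\cdots G_{e_{2k}},
\]
where the sum is over closed walks $e_1,\dots,e_{2k}$ starting at a row. Take expectations using \eqref{eq:wick}, and fix the starting row and the pairing. A walk then contributes the product of the weights of its steps. The earlier step $s$ of a pair has weight $p_{e_s}$, and the later step $t$ has weight $\ind{e_t=e_s}$.

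Whatever the walk has done so far, the weights of its possible next steps sum to at most $1$. For the earlier step of a pair, these weights are the variances in one row or column. For the later step, only one edge can have nonzero weight. Summing over $e_{2k}$, then $e_{2k-1}$, and so on, we find that all the walks, closed or not, contribute at most $1$ in total.

There are $d_1$ starting rows and $\EE g^{2k}$ pairings, so $\EE\norm{\bG}^{2k}\le d_1\EE g^{2k}$. Summing the power series of $\cosh$ and applying Markov's inequality,
\[
\PP\{\norm{\bG}>\theta\}\le\frac{\EE\cosh(\theta\norm{\bG})}{\cosh(\theta^2)}\le\frac{d_1\EE\cosh(\theta g)}{e^{\theta^2}/2}=2d_1e^{-\theta^2/2}.\qedhere
\]
\end{proof}

\begin{theorem}[{General upper bound for rank-$r$ matrices; \cite[Theorem 16]{FNPPW}}]\label{thm:main}
Let $\bW=\bH^{(2)}$ be any rank-one matrix with positive entries, and let $\Omega$ be any sampling pattern. With probability at least $1-1/(d_1+d_2)$ over $\bZ$, the following holds for every $\bM$ of rank at most $r$. If $\hat\bX$ minimizes $\norm{\bX-\bY}$ over the matrices $\bX$ of rank at most $r$, and $\hat\bM=\bH^{(-1)}\had\hat\bX$, then
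\[
\fro{\bH\had(\hat\bM-\bM)}\le2\sqrt2\,r\lambda\infnorm{\bM}+4\sqrt2\,\sigma\mu\sqrt{r\log(d_1+d_2)}.
\]
\end{theorem}

\begin{proof}
If $\sigma\mu=0$ then $\bG=0$. Otherwise apply Lemma~\ref{lem:noise} to $\bG/(\sigma\mu)$ with $\theta=2\sqrt{\log n}$. In both cases, except with probability at most $n\cdot n^{-2}$,
\begin{equation}\label{eq:event}
\norm{\bG}\le2\sigma\mu\sqrt{\log n}.
\end{equation}
This event does not involve $\bM$. Next, for unit vectors $\bx,\by$, the matrix $\bM\had\bx\by^T$ has rank at most $r$ and Frobenius norm at most $\infnorm{\bM}$. By \eqref{eq:rank},
\[
\bx^T(\bM\had\bE)\by=\ip{\bE}{\bM\had\bx\by^T}\le\sqrt r\,\lambda\infnorm{\bM},
\]
so $\norm{\bM\had\bE}\le\sqrt r\,\lambda\infnorm{\bM}$. Finally, $\bH\had\bM$ has rank at most $r$, so $\hat\bX$ is at least as close to $\bY$ as $\bH\had\bM$ is. Their difference has rank at most $2r$, and \eqref{eq:rank} and \eqref{eq:split} give
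\[
\fro{\hat\bX-\bH\had\bM}\le2\sqrt{2r}\,\norm{\bY-\bH\had\bM}\le2\sqrt{2r}\,\big(\sqrt r\,\lambda\infnorm{\bM}+2\sigma\mu\sqrt{\log n}\big).\qedhere
\]
\end{proof}

The proof is unchanged if $\bM$ has rank exactly $r$ and the minimum is taken over rank exactly $r$, as it is written in \cite{FNPPW}.

\subsection{Bounds for approximately rank-$r$ matrices}

\begin{theorem}[General upper bound for approximately rank-$r$ matrices]\label{thm:max}
With probability at least $1-1/n$ over $\bZ$, the following holds whenever $\maxnorm{\bM}\le\beta\sqrt r$. If $\hat\bM$ minimizes $\norm{\bH\had\bA-\bY}$ subject to $\maxnorm{\bA}\le\beta\sqrt r$, then
\[
\fro{\bH\had(\hat\bM-\bM)}\le2\sqrt2\,\fro{\bH}^{1/2}\Big(\beta\sqrt{r\lambda}+\sqrt{\beta\sigma}\,(\mu^2r\log n)^{1/4}\Big).
\]
\end{theorem}

\begin{proof}
Put $\gamma=\beta\sqrt r$. If $\maxnorm{\bA}\le\gamma$, take an optimal factorization $\bA=\bU\bV^T$. Then $\bA\had\bx\by^T=(\bD_\bx\bU)(\bD_\by\bV)^T$, and \eqref{eq:cs} gives, for every $\bB$,
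\begin{equation}\label{eq:max}
|\ip{\bB}{\bA\had\bx\by^T}|\le\gamma\,\norm{\bB}\,\norm{\bx}_2\norm{\by}_2 .
\end{equation}
Taking $\bB=\bE$ and $\bA=\bM$ shows that $\norm{\bM\had\bE}\le\gamma\lambda$. Let $\bQ=\bH\had(\hat\bM-\bM)$. On the event \eqref{eq:event}, minimality and \eqref{eq:split} give $\norm{\bQ}\le2(\gamma\lambda+2\sigma\mu\sqrt{\log n})$. Now use \eqref{eq:max} with $\bx\by^T=\bH$:
\[
\fro{\bQ}^2=\ip{\bQ}{\hat\bM\had\bH}-\ip{\bQ}{\bM\had\bH}\le2\gamma\norm{\bQ}\fro{\bH}\le4\fro{\bH}\big(\beta^2r\lambda+2\beta\sigma\mu\sqrt{r\log n}\big).
\]
Taking square roots finishes the proof.
\end{proof}

\begin{remark}[The constraint]\label{rem:max}
The statement of \cite[Theorem 17]{FNPPW} bounds the max-norm of $\bX=\bH\had\hat\bM$, whereas its proof uses a bound on that of $\hat\bM$, as above. The distinction matters. Let $\beta=r=1$, $\sigma=0$, $\bM=\bJ$ (the $d\times d$ all-ones matrix) and $\bH=\varepsilon\bJ$. Let $\ind{\Omega}$ be the identity plus a cyclic shift, so that $\bY=\ind{\Omega}/\varepsilon$. Testing against constant vectors shows that $\norm{\bY-\bX}\ge2/\varepsilon-d$ whenever $\maxnorm{\bX}\le1$, with equality only if $\bX=\bJ$. The other singular values of $\bY$ are at most $2\cos(\pi/d)/\varepsilon$, so equality does hold at $\bJ$ for small $\varepsilon$. The printed estimator therefore has error $(1-\varepsilon)d$, while $\fro{\bH}\lambda\le2d+\varepsilon^2d^2$ makes the claimed bound $O(\sqrt d)$.
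\end{remark}

\section{General Lower Bounds}\label{sec:lower}

Let $W_{\min}$ be the smallest entry of $\bW$, and let $\nu=\sum_{(i,j)\in\Omega}1/W_{ij}$. Estimators may be randomized.

\begin{theorem}[General lower bound]\label{thm:lower}
Let $\alpha,\sigma>0$ and $q\in[d_2]$. For every estimator there is a matrix $\bM$ with $\rank\bM\le q$, $\infnorm{\bM}\le\alpha$ and $\maxnorm{\bM}\le\alpha\sqrt q$ such that, with probability at least $1/2$,
\[
\fro{\bH\had(\hat\bM-\bM)}\ge\frac{\kappa\sqrt{d_1d_2}}4,\qquad\text{where}\quad
\kappa=\min\Big\{\alpha\sqrt{W_{\min}},\ \frac\sigma{12}\sqrt{\frac{qd_1}\nu}\Big\}.
\]
If $\nu=0$, the second term of the minimum is omitted.
\end{theorem}

\begin{proof}
Split the columns into $q$ groups of size at most $2d_2/q$, and let $\bL\in\{0,1\}^{d_2\times q}$ record the group of each column. Draw $\bXi$ uniformly from $\{-1,0,1\}^{d_1\times q}$ and set
\[
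\bM=\kappa\,\bH^{(-1)}\had(\bXi\bL^T)=(\kappa\bD_\ba^{-1}\bXi)(\bD_\bb^{-1}\bL)^T .
\]
Since $\kappa\le\alpha\min_ia_i\min_jb_j$, this factorization gives the three required properties. A \emph{cell} is the intersection of a row with a group. On a cell $C$, the matrix $\bH\had\bM$ is constant and equal to $\kappa\xi_C$, where $\xi_C$ is the corresponding entry of $\bXi$. Let $\nu_C$ be the part of the sum $\nu$ that comes from $C$.

Call $(i,j)\in C$ a \emph{hit} if $|H_{ij}\hat M_{ij}-\kappa\xi_C|<\kappa/2$. Condition on the other entries of $\bXi$ and on the estimator's own randomness. The data are then Gaussian with covariance $\sigma^2\mathbf I$, and changing $\xi_C$ from $0$ to $\pm1$ moves their mean by $\delta=\kappa\sqrt{\nu_C}$. Such a shift changes the probability of any event by at most $\PP\{|g|\le\delta/(2\sigma)\}\le\delta/(2\sigma)$. The sets of data that give a hit for $\xi_C=-1,0,1$ are disjoint, so their probabilities under $\xi_C=0$ sum to at most $1$. Therefore
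\[
\PP\{(i,j)\text{ is a hit}\}\le\frac13\Big(1+\frac{\kappa\sqrt{\nu_C}}\sigma\Big).
\]
The average of $\nu_C$ over all positions $(i,j)$ is at most $2\nu/(qd_1)$. By concavity of the square root, the expected fraction of hits is at most $\frac13(1+\sqrt2/12)<\frac38$. By Markov's inequality, with probability at least $1/2$, at least a quarter of the positions are not hits. Each of these adds at least $\kappa^2/4$ to the squared error. Since this holds for random $\bXi$, it holds for some fixed $\bXi$.
\end{proof}

\section{Case study: when $\lambda$ is small}\label{sec:small}

Suppose that $W_{ij}\le1$ and that each $(i,j)$ belongs to $\Omega$ independently with probability $W_{ij}$. Put $m=\fro{\bH}^2=\EE|\Omega|$, and assume by transposing that $d_1\ge d_2$. We call a matrix or vector \emph{flat} if the absolute values of its entries are within a fixed factor $C_0$ of one another. In this section and the next, implied constants depend only on $C_0$. We say that $\rho$ is a \emph{lower bound} for a class if every estimator has $\fro{\bH\had(\hat\bM-\bM)}/\fro{\bH}\gtrsim\rho$ with probability at least $1/2$ for some $\bM$ in the class. Let $K$ be the class of matrices with $\rank\bM\le r$ and $\infnorm{\bM}\le\beta$.

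\begin{corollary}\label{cor:small}
Let $\beta,\sigma>0$ and $r\in[d_2]$. With probability at least $1-\exp(-d_1d_2W_{\min}/3)$ over $\Omega$, the following hold.
\begin{enumerate}
\item[(a)] If $\bW$ is flat, then $\min\{\beta,\ \sigma\sqrt{rd_1/m}\}$ is a lower bound for $K$.
\item[(b)] If $W_{\min}\ge1/\sqrt{d_1d_2}$, then $\min\{\beta(d_1d_2)^{1/4}/\sqrt m,\ \sigma\sqrt{rd_1/m}\}$ is a lower bound for $K$.
\item[(c)] If $\bW$ is flat and $\tau=(\beta/\sigma)\sqrt{rm/d_1}$ lies in $[1,d_2]$, then $\sqrt{\beta\sigma}\,(rd_1/m)^{1/4}$ is a lower bound for the class $\maxnorm{\bM}\le\beta\sqrt r$.
\end{enumerate}
\end{corollary}

\begin{proof}
The quantity $W_{\min}\nu$ is a sum of independent $[0,1]$-valued variables, and its mean is $d_1d_2W_{\min}$. By the Chernoff bound, $\nu\le2d_1d_2$ with the stated probability. Theorem~\ref{thm:lower} then gives the lower bound
\[
\min\Big\{\alpha\sqrt{d_1d_2W_{\min}/m},\ \sigma\sqrt{qd_1/m}\Big\}.
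\]
For flat $\bW$ we have $d_1d_2W_{\min}\ge m/C_0$. Take $(q,\alpha)=(r,\beta)$ for (a) and (b). For (c), take $q=\lfloor\tau\rfloor\in[\tau/2,\tau]$ and $\alpha=\beta\sqrt{r/q}$.
\end{proof}

These are the rates of Lemma 28, Theorem 29 and Theorem 30 of \cite{FNPPW}, without the logarithmic losses in the first two, and for larger ranges of $r$ and $\tau$. The condition $\tau\ge1$ is implicit there, since the proof uses matrices of rank $\lfloor\tau\rfloor$. In (a) and (c) the failure probability over $\Omega$ is $e^{-cm}$ for a constant $c>0$, as in \cite{FNPPW}. In (b) we obtain $\exp(-\sqrt{d_1d_2}/3)$ or better, but we do not recover the $e^{-cm}$ stated there.

\section{Case study: when $\lambda$ is large}\label{sec:large}

The last corollary is \cite[Theorem 34]{FNPPW}, with $\beta$ in place of $\beta/\sqrt{r\log d}$ and with no restriction on the rank.

\begin{corollary}\label{cor:large}
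Let $\ind{\Omega}$ be the adjacency matrix of a connected undirected graph on $d$ vertices. Suppose that the unit eigenvectors $\bv,\bu$ for its first two eigenvalues $\lambda_1>\lambda_2$ are flat, and let $\bW=\lambda_1\bv\bv^T$. Then for $\beta,\sigma>0$ and $r\in[d]$, the quantity $\min\{\beta,\ \sigma\sqrt{r/(\lambda_1-\lambda_2)}\}$ is a lower bound for $K$.
\end{corollary}

\begin{proof}
By the Perron--Frobenius theorem we may take $\bv$ positive. Flatness gives $v_i\asymp|u_i|\asymp d^{-1/2}$, so $W_{ij}\asymp\lambda_1/d$. Let $S$ and $T$ be the sets on which $\bu$ is positive and negative. Since $\bu\perp\bv$, both have size $\asymp d$. Writing $|\bu|$ for the entrywise absolute value,
\[
\lambda_1\ge|\bu|^T\ind{\Omega}|\bu|=\lambda_2+4\sum_{(i,j)\in\Omega\cap(S\times T)}|u_iu_j| .
\]
So the block $S\times T$ contains $\lesssim d(\lambda_1-\lambda_2)$ samples, and on this block $\nu\lesssim d^2(\lambda_1-\lambda_2)/\lambda_1$. Apply Theorem~\ref{thm:lower} to the block with $\alpha=\beta$ and $q=\min\{r,|T|\}\asymp r$, and extend $\bM$ by zero. The data outside the block are pure noise and count as part of the estimator's randomness. With probability at least $1/2$, the error is
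\[
\gtrsim\sqrt{d\lambda_1}\,\min\big\{\beta,\ \sigma\sqrt{r/(\lambda_1-\lambda_2)}\big\}.
\]
It remains to divide by $\fro{\bH}=\sqrt{\lambda_1}\,\norm{\bv}_1\le\sqrt{d\lambda_1}$.
\end{proof}

\end{document}
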